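# A short proof of the Varadhan bounds for critical divergence-free drifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feng and Zhao proved a heat kernel lower bound with the sharp Euclidean exponent for $\Delta+u\cdot\nabla$, where $u$ is divergence-free and satisfies a sector condition. We prove a stronger bound by differentiating one functional, a norm of the kernel relative to a Gaussian whose exponent decreases from $1$ to $0$. The only functional inequality needed is the Gaussian logarithmic Sobolev inequality. Letting the exponent increase from $1$ to $2$, with a weight obtained by slicing, gives their matching upper bound under a weaker hypothesis.

## 1. Results

Let $d\ge2$. A *smooth drift* is a divergence-free field $u\in C_b^\infty([0,T]\times\mathbb R^d;\mathbb R^d)$. Let $p_{s,t}(x,y)$ be the transition density of the diffusion with generator $\Delta+u\cdot\nabla$. The *sector condition* says that, for almost every $s$,

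$$
\Big|\int g\,u(s)\cdot\nabla f\Big|\le\|\nabla f\|_2\big(M\|\nabla g\|_2+m(s)\|g\|_2\big),\qquad f,g\in C_c^\infty(\mathbb R^d),\tag{SC}
$$

where $N:=\|m\|_{L^2(0,T)}<\infty$. If $u=\operatorname{div}U$ with $U$ skew-symmetric, the integral equals $-\int U\nabla f\cdot\nabla g$, so this is Assumption 1 of [FZ].

### Previous work

Gaussian bounds with unspecified exponential constants go back to Nash [Na] and Aronson [Ar]; see also Fabes–Stroock [FS]. They were extended to bounded stream matrices $U$ by Osada [Os], and to $u\in L^\infty_t\mathrm{BMO}^{-1}_x$ by Qian–Xi [QX]. Norris [No] proved Varadhan's formula for rough symmetric operators.

For critical drifts, the sharp exponent is due to Feng and Zhao. Their main theorem [FZ, Theorem 1.1] assumes (SC) and $u=\operatorname{div}U$ with $U\in C_b^\infty$. It states that

$$
p_{0,t}(x,y)\ge t^{-d/2}\exp\Big\{-\frac{|x-y|^2}{4t(1-\sqrt t)^2}-\frac{C(d,M,N)}{\sqrt t}\Big\},\qquad 0<t<T\wedge\tfrac14.\tag{1}
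$$

Their upper bound assumes a decomposition of $u$, of which we need only the following consequence. There is a function $E\ge0$ such that, for each $\sigma>0$, there is a divergence-free $a_\sigma$ with

$$
\|a_\sigma\|_{L^\infty_t\mathrm{BMO}^{-1}_x}\le\sigma,\qquad |(u-a_\sigma)(s,z)|\le E(z)+\beta_\sigma(s),\qquad 0\le\beta_\sigma\in L^1(0,T).\tag{DC}
$$

For $E\in L^{d,\infty}$, $\delta>0$ and $0<t<T\wedge\frac14$, [FZ, Theorem 1.4] gives

$$
p_{0,t}(x,y)\le C(d)\,t^{-d}\exp\Big\{-\frac{\big(|x-y|-\delta-\int_0^t(L+\beta_\sigma)\big)_+^2}{4\,[(1+\delta^2/2)t+3(\delta+2)^2t^2]}\Big\},\tag{2}
$$

where $\sigma=\sigma(d,\delta)$ and $L=L(d,\delta,\|E\|_{L^{d,\infty}})$.

### What is proved here

**Theorem A.** *Let $u$ be a smooth drift satisfying (SC). There is $C=C(d,M,N)$ such that, for all $x,y$ and $0<t\le T$,*

$$
p_{0,t}(x,y)\ge t^{-d/2}\exp\Big\{-\frac{\rho^2}{4}-C(1+\rho)\Big\},\qquad \rho:=\frac{|x-y|}{\sqrt t}.
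$$

This implies (1), because $C\rho\le\frac14\sqrt t\,\rho^2+C^2/\sqrt t$ and $1+\sqrt t\le(1-\sqrt t)^{-2}$ for $t<1$.

**Theorem B.** *Let $u$ be a smooth drift and $0<\varepsilon\le1$. Suppose that*

$$
|(u-a)(s,z)|\le H(z)+c(s),\qquad 0\le H\in L^{d-1}(\mathbb R^d),\quad 0\le c\in L^1(0,T),
$$

*where $a$ satisfies (SC) with $M=\varepsilon/2$ and $m=0$. Put $D=(2/\varepsilon)^{d-1}\int H^{d-1}$. Then, for $0<2\tau\le t\le T$,*

$$
p_{0,t}(x,y)\le\tau^{-d/2}\exp\Big\{-\frac{\big(|x-y|-D-\int_0^tc\big)_+^2}{4\,[(1+\varepsilon^2)t+8\tau]}\Big\}.
$$

This implies (2) with $C(d)=1$, as shown in Section 5.

**Corollary C.** *Let $u\in L^\infty_t\mathrm{BMO}^{-1}_x$ be divergence-free. Its heat kernel satisfies the bound of Theorem A, with $C$ depending only on $d$ and the norm of $u$. If (DC) holds with $E\in L^{d-1}+L^\infty$, then*

$$
\lim_{t\downarrow0}t\log p_{0,t}(x,y)=-\tfrac14|x-y|^2\quad\text{locally uniformly in }x,y.
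$$

*In particular, this holds for every time-independent divergence-free $u\in L^{d,\infty}$.*

Since $L^{d,\infty}\subset L^{d-1}+L^\infty$, this contains [FZ, Corollaries 1.2 and 1.5]. The two examples in [FZ, Theorems 1.3 and 1.7] are separate constructions and are not treated here.

### What is simpler

The proof of (1) in [FZ] has six stages:

1. a drift estimate by a partition of unity;
2. a second drift estimate for Gaussian weights;
3. Nash's on-diagonal upper bound;
4. Nash's entropy–moment estimate;
5. Nash's $G$-bound, using level sets, a Poincaré inequality and a Riccati inequality;
6. Norris's moving Gaussian argument.

We replace stages 1 and 2 by one substitution (Lemma 1). Stages 3, 4 and 5 disappear. Their purpose is to supply an initial value for stage 6, whereas our functional starts from the total mass of the kernel, which is $1$.

For the upper bound, Chebyshev's inequality on slices replaces the Vitali covering and the Meyers–Ziemer trace inequality. No iteration is needed.

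Several ingredients are classical. Differentiating a norm with a moving exponent is Gross's method [Gr], and Davies [Da] used it for Gaussian upper bounds. Exponents below $1$ belong to reverse hypercontractivity [Bo]; see also [BM] for semigroup lower bounds from Sobolev inequalities. Related derivative formulas for Rényi divergences appear in [CLL, AC]. The moving centre is from [No], and the final Jensen step is from [FS]. Oscillating test functions are used for commutator inequalities in [MV]. Selecting good slices is a known device for rough drifts; see [AD] and its references.

The new step is to let the comparison Gaussian spread at the rate $1+4M^2q$, where $q$ is the current exponent. This absorbs the drift by completing a square.

## 2. Preliminaries

For a probability density $\mu$ and vector fields $V,W$, write $\langle V,W\rangle_\mu=\int V\cdot W\,\mu$ and $\|V\|_\mu^2=\langle V,V\rangle_\mu$.

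**The logarithmic Sobolev inequality** [Gr]. If $\gamma$ is a Gaussian density with covariance $2rI$, then

$$
\int\mu\log\frac\mu\gamma\le r\,\Big\|\nabla\log\frac\mu\gamma\Big\|_\mu^2.\tag{LS}
$$

**The classical kernel** [Fr, Chapters 1 and 9]. For a smooth drift, $k_s=p_{0,s}(x,\cdot)$ is a smooth positive probability density solving $\partial_sk=\Delta k-u\cdot\nabla k$. Its first and second spatial derivatives are bounded for $s$ away from $0$, and

$$
k_s(z)\le C_u\,s^{-d/2}e^{-|z-x|^2/(C_us)},\qquad 0<s\le T.\tag{3}
$$

These bounds depend on smooth norms of $u$. We use them only to justify calculus and limits, and their constants do not enter the results. Also,

$$
p_{0,t}(x,y)=\int k_{t/2}\,\tilde k_{t/2},\tag{4}
$$

where $\tilde k_s=p_{t-s,t}(\cdot,y)$ is the kernel started at $y$ for the drift $-u(t-s)$.

**Lemma 1.** *Let $u\in L^1_{\rm loc}(\mathbb R^d;\mathbb R^d)$ satisfy (SC) with constants $M,m$. For $\varphi\in C_c^\infty$ and locally Lipschitz $\chi$,*

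$$
\Big|\int\varphi^2\,u\cdot\nabla\chi\Big|\le\|\varphi\nabla\chi\|_2\big(2M\|\nabla\varphi\|_2+\sqrt2\,m\|\varphi\|_2\big).
$$

*Proof.* We may assume $\|\varphi\nabla\chi\|_2>0$. Put $\lambda=\|\nabla\varphi\|_2/\|\varphi\nabla\chi\|_2$, $f=\varphi\sin(\lambda\chi)$ and $g=\varphi\cos(\lambda\chi)$. Then

$$
g\nabla f-f\nabla g=\lambda\varphi^2\nabla\chi,\qquad f^2+g^2=\varphi^2,\qquad\|\nabla f\|_2^2+\|\nabla g\|_2^2=2\|\nabla\varphi\|_2^2.
$$

By mollification, (SC) holds for compactly supported Lipschitz functions. Apply it to $(f,g)$ and to $(g,f)$, add, and use Cauchy–Schwarz:

$$
\lambda\Big|\int\varphi^2\,u\cdot\nabla\chi\Big|\le2M\|\nabla\varphi\|_2^2+\sqrt2\,m\|\nabla\varphi\|_2\|\varphi\|_2.
$$

Divide by $\lambda$. ∎

If $u$ is bounded and $\mu$ is a smooth positive probability density, we may apply the lemma to cutoffs of $\sqrt\mu$. Whenever the norms on the right are finite, this gives

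$$
|\langle u,\nabla\chi\rangle_\mu|\le\|\nabla\chi\|_\mu\big(M\|\nabla\log\mu\|_\mu+\sqrt2\,m\big).\tag{5}
$$

## 3. Proof of Theorem A

### The functional

Set

$$
v=\frac{y-x}{t},\qquad K=4M^2,\qquad\kappa=\frac1{4(1+K)},\qquad\tau=\frac{t}{2(1+\rho)}.
$$

For $0<s\le t/2$ define

$$
q(s)=\big(1-(s/\tau)^\kappa\big)_+,\qquad r(s)=\int_0^s(1+Kq),\qquad\gamma_s(z)=(4\pi r)^{-d/2}e^{-|z-x-sv|^2/(4r)}.
$$

Then $s\le r\le(1+K)s$. On $(0,\tau)$ we have $-q'=\kappa(1-q)/s$, and so

$$
0\le-q'r\le\tfrac14(1-q).\tag{6}
$$

Fix $\eta>0$ and put

$$
F=k_s+\eta,\qquad h=\log\frac F\gamma,\qquad Z=\int e^{qh}\gamma,\qquad\mu=\frac{e^{qh}\gamma}{Z},\qquad\Phi(s)=\frac1q\log Z.
$$

When $q=0$, we define $\Phi$ by its limiting value $\int h\gamma$.

Because $\eta>0$, the functions $h$, $\partial_sh$, $\nabla h$ and $\nabla^2h$ grow at most quadratically in $z$. Because $q<1$, the function $e^{qh}\gamma=F^q\gamma^{1-q}$ has Gaussian decay. Both statements hold locally uniformly in $s>0$. This justifies the differentiations and integrations by parts below, and shows that $\Phi$ is continuous at $\tau$.

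### The initial value

By $F\ge k$ and Jensen's inequality,

$$
\log Z\ge\log\int\Big(\frac\gamma k\Big)^{1-q}k\ge-(1-q)\int k\log\frac k\gamma.
$$

By (3),

$$
\int k\log\frac k\gamma\le\log C_u+\frac d2\log\frac{4\pi r}s+\frac1{4r}\int|z-x-sv|^2k=O(1)\qquad(s\downarrow0).
$$

Since $q\to1$, it follows that

$$
\liminf_{s\downarrow0}\Phi(s)\ge0.\tag{7}
$$

### The derivative

Let $b=\nabla\log\gamma$, so that $\nabla\log\mu=b+q\nabla h$. Both $F$ and $\gamma$ solve continuity equations:

$$
\partial_sF=-\operatorname{div}\big(F(u-b-\nabla h)\big),\qquad\partial_s\gamma=-\operatorname{div}\big(\gamma(v-r'b)\big).
$$

With $q$ held fixed, integration by parts gives

$$
\partial_sZ=q\int e^{(q-1)h}\partial_sF+(1-q)\int e^{qh}\partial_s\gamma
=q(1-q)Z\,\big\langle\nabla h,\ \nabla h+v-u-(r'-1)b\big\rangle_\mu.
$$

With $s$ held fixed, $\partial_q(q^{-1}\log Z)=q^{-2}\int\mu\log(\mu/\gamma)$. Hence, on $(0,\tau)$,

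$$
\Phi'=\frac{q'}{q^2}\int\mu\log\frac\mu\gamma+(1-q)\big\langle\nabla h,\ \nabla h+v-u-Kqb\big\rangle_\mu.\tag{8}
$$

On $(\tau,t/2)$ we have $\Phi'=\int e^{-h}\partial_sF+\int h\,\partial_s\gamma$. The same integration by parts gives (8) with $q=0$ and without the first term.

Write $A=\|\nabla h\|_\mu$ and $B=\|b\|_\mu$. We estimate three terms in (8).

*The entropy term.* By (LS) and (6), on $(0,\tau)$,

$$
\frac{q'}{q^2}\int\mu\log\frac\mu\gamma\ge q'rA^2\ge-\tfrac14(1-q)A^2.\tag{9}
$$

*The spreading term.* Since $\operatorname{div}b=-d/(2r)$, we have $\langle b,b+q\nabla h\rangle_\mu=\int b\cdot\nabla\mu=d/(2r)$. That is,

$$
-q\langle\nabla h,b\rangle_\mu=B^2-\frac d{2r}.\tag{10}
$$

*The drift term.* For almost every $s$,

$$
|\langle u,\nabla h\rangle_\mu|\le A\,(2MB+\sqrt2\,m).\tag{11}
$$

Indeed, if $qA\le B$, then $\|\nabla\log\mu\|_\mu\le2B$, and (11) follows from (5) with $\chi=h$. If $qA>B$, then $\|\nabla\log\mu\|_\mu\le2qA$. Since $u$ is divergence-free, $\langle u,b+q\nabla h\rangle_\mu=\int u\cdot\nabla\mu=0$. So (5) with $\chi=\log\gamma$ gives

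$$
q|\langle u,\nabla h\rangle_\mu|=|\langle u,b\rangle_\mu|\le B(2MqA+\sqrt2\,m)\le qA(2MB+\sqrt2\,m),
$$

which is (11) again.

### Integration

Let $w=|v|+\sqrt2\,m$. Insert (9)–(11) into (8) and recall that $K=4M^2$. Almost everywhere on $(0,\tau)$,

$$
\Phi'\ge(1-q)\Big[\Big(\frac A2-2MB\Big)^2+\frac{A^2}2-wA-\frac{Kd}{2r}\Big]\ge-\frac{w^2}2-\frac{Kd}{2s}\Big(\frac s\tau\Big)^\kappa.
$$

The right side is integrable at $0$. By (7) and $\tau|v|^2\le\rho/2$,

$$
\Phi(\tau)\ge-\frac\rho2-2N^2-\frac{Kd}{2\kappa}.
$$

On $(\tau,t/2)$ we have $q=0$, so $B^2=d/(2r)\le d/(2s)$ by (10). Put $\ell(s)=\sqrt2\,m(s)+M\sqrt{2d/s}$. Then (8) and (11) give

$$
\Phi'\ge A^2-(|v|+\ell)A\ge-\tfrac14(|v|+\ell)^2.
$$

Here $|v|=\rho/\sqrt t$, and

$$
\int_\tau^{t/2}\ell\le(N+2M\sqrt d)\sqrt t,\qquad\int_\tau^{t/2}\ell^2\le4N^2+4M^2d\log(1+\rho).
$$

Therefore $\Phi(t/2)\ge-\rho^2/8-C(1+\rho)$, with $C=C(d,M,N)$. Let $\eta\downarrow0$. By monotone convergence, with $\gamma=\gamma_{t/2}$,

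$$
\int\gamma\log\frac{k_{t/2}}\gamma\ge-\frac{\rho^2}8-C(1+\rho).\tag{12}
$$

### Conclusion

The drift $-u(t-s)$ satisfies (SC) with $M$ and $m(t-s)$. The Gaussian $\gamma_{t/2}$ is centred at $(x+y)/2$ and is unchanged when $x$ and $y$ are exchanged. So (12) also holds for $\tilde k_{t/2}$. By (4) and Jensen's inequality,

$$
\log p_{0,t}(x,y)\ge\int\gamma\log\frac{k_{t/2}\tilde k_{t/2}}{\gamma}\ge-\frac{\rho^2}4-2C(1+\rho)+\int\gamma\log\gamma.
$$

Finally, $\int\gamma\log\gamma=-\frac d2\log\big(4\pi e\,r(t/2)\big)$ and $r(t/2)\le(1+K)t/2$. This proves Theorem A, and with it (1). ∎

## 4. Proof of Theorem B

### The weight

Choose orthonormal coordinates $z=(z_1,z')$ in which $y_1-x_1=|x-y|$. Let

$$
S=\big\{z_1:\|H(z_1,\cdot)\|_{L^{d-1}(\mathbb R^{d-1})}>\varepsilon/2\big\},\qquad\psi(z)=\int_0^{z_1}\mathbf 1_{\mathbb R\setminus S}.
$$

Chebyshev's inequality gives $|S|\le D$. Hence $|\nabla\psi|\le1$ and $\psi(y)-\psi(x)\ge|x-y|-D$.

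The Sobolev inequality on $\mathbb R^{d-1}$ reads $\|f\|_{(d-1)/(d-2)}\le\|\nabla f\|_1$, with the $L^\infty$ norm on the left when $d=2$. Apply it and Hölder's inequality on each slice with $z_1\notin S$. For $\varphi\in C_c^\infty$ this gives

$$
\int H|\nabla\psi|\varphi^2\le\frac\varepsilon2\int|\nabla(\varphi^2)|\le\varepsilon\|\varphi\|_2\|\nabla\varphi\|_2.
$$

The field $a$ is locally integrable, so Lemma 1 applies to it. Adding the contributions of $a$, $H$ and $c$, we get

$$
\Big|\int\varphi^2\,u\cdot\nabla\psi\Big|\le2\varepsilon\|\varphi\|_2\|\nabla\varphi\|_2+c(s)\|\varphi\|_2^2.\tag{13}
$$

Since $u$ is bounded, (13) extends to all $\varphi\in H^1$.

### The functional

Fix $\alpha\ge0$. For $0<s\le t/2$, now put

$$
q(s)=1+\min\{1,\sqrt{s/\tau}\},\qquad\Psi(s)=\log\|e^{\alpha\psi}k_s\|_q,\qquad\mu=\frac{(e^{\alpha\psi}k_s)^q}{\int(e^{\alpha\psi}k_s)^q}.
$$

Let $\xi=\nabla\log\mu$ and $A=\|\xi\|_\mu$. Taylor's formula and $k>0$ give $|\nabla k|^2\le2\|\nabla^2k\|_\infty k$. Together with (3) and $q>1$, this shows that all integrands below have Gaussian decay.

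We have $e^{q\Psi}\le\|k_s\|_\infty^{q-1}\int e^{q\alpha\psi}k_s$, and $(q-1)\log s\to0$ as $s\downarrow0$. So (3) gives

$$
\limsup_{s\downarrow0}\Psi(s)\le\alpha\psi(x).
$$

With $q$ held fixed,

$$
\partial_s\Psi=\int\frac\mu k\,\partial_sk=\langle\xi-\nabla\log k,\ u-\nabla\log k\rangle_\mu.
$$

Here $\nabla\log k=\xi/q-\alpha\nabla\psi$ and $\langle\xi,u\rangle_\mu=0$. Also $|\langle u,\nabla\psi\rangle_\mu|\le\varepsilon A+c$, by (13) with $\varphi=\sqrt\mu$. Expanding, and adding the contribution of $q'$, we obtain

$$
\Psi'\le\frac{q'}{q^2}\int\mu\log\mu-\frac{q-1}{q^2}A^2+\alpha\Big(\varepsilon+\frac{2-q}q\Big)A+\alpha^2+\alpha c.\tag{14}
$$

Take $r=s$ in (LS), expand the square, and integrate the cross term by parts. The second moments cancel, leaving

$$
\int\mu\log\mu\le sA^2-\frac d2\log(4\pi e^2s).
$$

On $(0,\tau)$ we have $sq'=(q-1)/2$ and $\varepsilon+(2-q)/q\le2/q$. Maximizing over $A$ in (14) therefore gives

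$$
\Psi'\le\frac{2\alpha^2}{q-1}+\alpha^2+\alpha c-\frac d2\,\frac{q'}{q^2}\log(4\pi e^2s).
$$

Now $\int_0^\tau(q-1)^{-1}ds=2\tau$, and the substitution $s=\tau(q-1)^2$ gives

$$
\int_0^\tau\frac{q'}{q^2}\log(4\pi e^2s)\,ds=\tfrac12\log(4\pi e^2\tau)-2\log2\ge\tfrac12\log\tau.
$$

On $(\tau,t/2)$ we have $q=2$, and (14) gives $\Psi'\le(1+\varepsilon^2)\alpha^2+\alpha c$. Altogether,

$$
\log\|e^{\alpha\psi}k_{t/2}\|_2\le\alpha\psi(x)-\frac d4\log\tau+\alpha^2\Big(\frac{(1+\varepsilon^2)t}2+4\tau\Big)+\alpha\int_0^{t/2}c.
$$

The same estimate holds for $\tilde k$, with $y$, $-\psi$ and $c(t-s)$ in place of $x$, $\psi$ and $c(s)$. By (4) and Cauchy–Schwarz,

$$
\log p_{0,t}(x,y)\le-\frac d2\log\tau-\alpha\Big(|x-y|-D-\int_0^tc\Big)+\alpha^2\big((1+\varepsilon^2)t+8\tau\big).
$$

Minimizing over $\alpha\ge0$ proves Theorem B. ∎

## 5. The bound (2) and rough drifts

We use two published facts, both also used in [FZ].

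**(P1)** A divergence-free $a\in\mathrm{BMO}^{-1}$ equals $\operatorname{div}U$ for a skew-symmetric $U\in\mathrm{BMO}$ of comparable norm; see [MV]. By [CLMS], it satisfies (SC) with $M=C_d\|a\|_{\mathrm{BMO}^{-1}}$ and $m=0$.

**(P2)** Let $u=\operatorname{div}U$ with $U\in L^\infty_t\mathrm{BMO}_x$ skew-symmetric. For $f\in L^2$, the problem

$$
\partial_s\theta=\Delta\theta-\operatorname{div}(U\nabla\theta),\qquad\theta(0)=f,
$$

has a unique solution with $\theta\in L^2_tH^1_x$ and $\partial_s\theta\in L^2_tH^{-1}_x$. It is given by $\theta(t,y)=\int f(x)p_{0,t}(x,y)\,dx$ for a continuous kernel $p$, the heat kernel of $u$ [QX]. We use no bound on this kernel.

### Proof of (2)

Assume (DC) and let $\delta>0$. Take

$$
\varepsilon=\min\{1,\delta/2\},\quad\sigma=\frac{\varepsilon}{2C_d},\quad a=a_\sigma,\quad H=(E-L)_+,\quad c=L+\beta_\sigma,\quad\tau=t^2.\tag{15}
$$

For $E\in L^{d,\infty}$ and $L>0$,

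$$
\int H^{d-1}\le(d-1)\int_L^\infty\lambda^{d-2}\,|\{E>\lambda\}|\,d\lambda\le\frac{(d-1)\|E\|_{L^{d,\infty}}^d}{L}.
$$

Thus $D\le\delta$ for some $L=L(d,\delta,\|E\|_{L^{d,\infty}})$. By (P1), Theorem B applies. It gives (2), since $\varepsilon^2\le\delta^2/2$ and $8\le3(\delta+2)^2$. ∎

### Proof of Corollary C

Write $u=\operatorname{div}U$. Normalize $U(s)$ to have mean zero on the unit ball, and extend all data by zero outside $(0,T)$. Then $U\in L^2_{\rm loc}$.

Let $U_n$ be the convolution of $U$ with a standard nonnegative mollifier $\omega_n(s)\zeta_n(z)$, where $\omega_n$ is supported in $(0,1/n)$. Derivatives of $\zeta_n$ have mean zero and $U\in L^\infty_t\mathrm{BMO}_x$, so $u_n=\operatorname{div}U_n$ is a smooth drift. As an average of translates of $u$, it satisfies (SC) with the same $M$ and with $m=0$.

Let $p^n$ be its kernel. For $f\in C_c^\infty$, put $\theta_n(s,y)=\int f(x)p^n_{0,s}(x,y)\,dx$. The energy identity bounds $\theta_n$ in $L^2_tH^1_x$, and (SC) then bounds $\partial_s\theta_n$ in $L^2_tH^{-1}_x$. Since $U_n\to U$ in $L^2_{\rm loc}$, every weak limit point solves the problem in (P2). By uniqueness, $\theta_n(t)\rightharpoonup\theta(t)$ in $L^2$ for each $t$. Hence

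$$
\iint f(x)g(y)\,p^n_{0,t}(x,y)\,dx\,dy\longrightarrow\iint f(x)g(y)\,p_{0,t}(x,y)\,dx\,dy,\qquad f,g\in C_c^\infty.
$$

Any upper or lower bound for $p^n_{0,t}$ that is continuous in $(x,y)$ and independent of $n$ therefore holds for $p_{0,t}$. In particular, the bound of Theorem A does.

Now assume (DC) with $E\in L^{d-1}+L^\infty$, and make the choices (15). By dominated convergence, $D\le\delta$ for large $L$. The drift $u_n$ satisfies the hypothesis of Theorem B with the mollification of $a$, with $\zeta_n*H$, and with $\omega_n*c$. Moreover,

$$
\|\zeta_n*H\|_{d-1}\le\|H\|_{d-1},\qquad\int_0^t\omega_n*c\le\int_0^tc.
$$

So the bound of Theorem B holds for $p$. Combining the two bounds, as $t\downarrow0$,

$$
-\frac{|x-y|^2}4-o(1)\le t\log p_{0,t}(x,y)\le-\frac{(|x-y|-\delta)_+^2}{4(1+\delta^2/4)}+o(1),
$$

uniformly for bounded $|x-y|$. Letting $\delta\downarrow0$ gives the stated limit.

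Finally, a time-independent $u\in L^{d,\infty}$ satisfies (DC) with $E=|u|$, $a_\sigma=0$ and $\beta_\sigma=0$. It also lies in $\mathrm{BMO}^{-1}$: Riesz transforms are bounded on $L^{d,\infty}$, and a function with gradient in $L^{d,\infty}$ is in $\mathrm{BMO}$ by Poincaré's inequality. ∎
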